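\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Electroweak tests of the Standard Model beyond two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\classification{12.15.-y,12.15.Lk,14.70.Fm,14.80.Bn.}
\keywords{Electroweak precision data, radiative corrections, Higgs boson mass.}

{address={}}

\begin{abstract}
The determination of the Higgs boson mass from electroweak precision data is sharpened.
The recently completed ${\cal O}(\alpha^2\alpha_s)$ correction to muon decay is matched to an
all-orders treatment of the terms enhanced by the running of $\alpha$ and by the top quark mass.
These terms lower the predicted $W$ mass by 1.7~MeV.
With the hadronic vacuum polarization from lattice QCD and the top quark pole mass from cross
sections, the result is $M_H = 111^{+17}_{-15}$~GeV, where the latest global fits have errors of
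$^{+19}_{-17}$~GeV.
Conversely, the measured $M_H$ implies $M_W = 80.3563 \pm 0.0044$~GeV, where the previous error
was $0.0061$~GeV. A constraint on new sources of weak isospin breaking is also given.
\end{abstract}

\maketitle

\section{Introduction}

Loop corrections in the Standard Model (SM) located the Higgs boson well before it was produced.
By 2012 the electroweak (EW) data gave $M_H = 102^{+24}_{-20}$~GeV~\cite{Erler}.
The discovery turned this number into a test of the theory, to be compared with the directly measured
$M_H = 125.13 \pm 0.11$~GeV.
In the following years the LHC improved the $W$-boson mass, $M_W$, and the effective leptonic weak
mixing angle, $\sin^2\theta_{\rm eff}$.
In 2026 the Gfitter group obtained $M_H = 112^{+19}_{-17}$~GeV~\cite{Gfitter},
and the fit of the Particle Data Group, as reported in Ref.~\cite{Anatomy}, gives $111^{+19}_{-17}$~GeV.

About 40\% of the variance in these results now comes from the SM predictions, that is,
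from missing higher orders and from input parameters.
Here we reduce this part by about one half.
The new elements are the higher-order correction to $M_W$ in Eq.~(\ref{delta}),
an assessment of the remaining theory error, and a fit which combines them with recent input from QCD.
The fit is solved in closed form, so that each result follows from the cited inputs by elementary
arithmetic.
We do not perform a complete three-loop calculation, and our error for the uncomputed orders is
an estimate, as it is in all such fits.

\section{Recent Developments}

To allow a direct comparison we take the EW measurements and the strong coupling from
Ref.~\cite{Gfitter},
\begin{gather}
M_W = 80.3625 \pm 0.0077 \mbox{ GeV}, \qquad \sin^2\theta_{\rm eff} = 0.231496 \pm 0.000127,
\label{data} \\
M_Z = 91.1879 \pm 0.0020 \mbox{ GeV}, \qquad \alpha_s(M_Z) = 0.1177 \pm 0.0009.
\label{data2}
\end{gather}
The value of $M_W$ is the May 2026 world average, which leaves out the discrepant CDF result.
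The mixing angle is the weighted mean of $0.23150(16)$ from LEP and SLC and $0.23149(21)$ from the
hadron colliders.

For the hadronic contribution to the running of $\alpha$, Ref.~\cite{Gfitter} uses the dispersive value
$0.02758(10)$. The Mainz lattice calculation~\cite{Mainz},
\begin{equation}
\Delta\alpha^{(5)}_{\rm had}(M_Z^2) = 0.027821\,(34)_{\rm lat}\,(35)_{\rm pQCD},
\label{dalpha}
\end{equation}
is twice as precise and does not rely on the mutually inconsistent $e^+e^- \to \pi^+\pi^-$ data.
It is also higher by $2.2~\sigma$. We adopt it, but give results for both values.
The effect of earlier lattice results on $M_W$ was studied in Ref.~\cite{EFK}.
The full shift, $\Delta\alpha$, includes a leptonic part of $0.031498$~\cite{Steinhauser}.

The kinematically reconstructed top quark mass, $172.52 \pm 0.60$~GeV in Ref.~\cite{Gfitter},
is limited by a 0.5~GeV uncertainty in its relation to the pole mass.
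The pole mass itself has now been extracted from $t\bar t$ cross sections in a global analysis of
parton distributions, with the result $172.81 \pm 0.26$~GeV~\cite{Ball}.
This includes EW and toponium corrections and an error for missing QCD orders.
We add in quadrature 0.25~GeV for the renormalon ambiguity, which is the larger of the estimates in
Refs.~\cite{Beneke,Hoang}, and use
\begin{equation}
m_t = 172.81 \pm 0.36 \mbox{ GeV}.
\label{mt}
\end{equation}
This agrees with the kinematic value.
An earlier cross-section analysis without toponium corrections found a mass lower by more than
1~GeV~\cite{Garzelli}, so we will also display the dependence on $m_t$.

The prediction of $M_W$ follows from the Fermi constant, $G_F$, through~\cite{Sirlin80}
\begin{equation}
\alpha_G \equiv \frac{\sqrt{2}}{\pi}\, G_F M_W^2 s^2 = \alpha\,(1 + \Delta r), \qquad
s^2 = 1 - c^2 = 1 - \frac{M_W^2}{M_Z^2}\ .
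\end{equation}
The known on-shell contributions to $\Delta r$ are listed in Table~\ref{orders}.
The standard formula for $M_W$~\cite{ACFW}, which is used in Ref.~\cite{Gfitter},
contains the first four rows.
The fifth row is from Ref.~\cite{Chen}.
The sixth, by Dubovyk, Freitas, Gluza and Usovitsch~\cite{DFGU}, completes the order $\alpha^2\alpha_s$.
These authors left open how their result affects the customary theory error of 4~MeV.

\begin{table}
\begin{tabular}{lr}
\hline
order & $\Delta r \times 10^4$ \\
\hline
$\alpha$ & $296.8$ \\
$\alpha\alpha_s,\ \alpha\alpha_s^2$ & $42.2$ \\
$\alpha^2$ & $29.0$ \\
$\alpha_t^2\alpha_s,\ \alpha_t^3,\ \alpha_t\alpha_s^3$ & $-0.30$ \\
$N_f^3\alpha^3,\ N_f^2\alpha^2\alpha_s$ & $-0.89$ \\
$N_f\alpha^2\alpha_s$ beyond $\alpha_t^2\alpha_s$ & $-2.01$ \\
\hline
sum & $364.80$ \\
\hline
\end{tabular}
\caption{Contributions to $\Delta r$ from Table~1 of Ref.~\cite{DFGU}, where $M_Z = 91.1876$~GeV,
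$M_W = 80.385$~GeV, $M_H = 125.1$~GeV and $m_t = 173.2$~GeV.
$N_f$ counts closed fermion loops, and $\alpha_t$ marks the leading power of the top Yukawa coupling.}
\label{orders}
\end{table}

\subsection{Muon decay beyond fixed order}

The one-loop entry in Table~\ref{orders} results from a cancellation between
$\Delta\alpha \approx 0.06$ and a top quark term, $-(c^2/s^2)\Delta\rho \approx -0.03$.
Products of three such factors are as large as the last row of the table,
so they should be included along with it.

We use two established results.
First, the light fermion masses enter $\Delta r$ singularly only through charge
renormalization~\cite{Marciano,Sirlin84}.
At fixed heavy masses and fixed $\alpha_s$, the coupling $\alpha_G$ is therefore a power series in
$\alpha/(1 - D)$, with $D \equiv \Delta\alpha$, whose coefficients do not depend on $D$.
The same is true of the inverse series. In terms of $x \equiv \alpha_G/\alpha = 1 + \Delta r$ it reads
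\begin{equation}
x + p_1 x^2 + p_2 x^3 + p_3 x^4 + \dots = \frac{1}{1 - D}\ ,
\label{master}
\end{equation}
where $p_n$ is of order $\alpha^n$ and independent of $D$.

Second, Consoli, Hollik and Jegerlehner~\cite{CHJ} showed that the leading terms for a heavy top quark
combine to
\begin{equation}
\frac{\alpha}{1 - D} = \alpha_G \left( 1 + \frac{c^2}{s^2}\, \Delta\rho \right),
\end{equation}
where $\Delta\rho$ is the irreducible correction to the $\rho$ parameter, written as a series in
$G_F m_t^2$.
In this limit $p_n x^n$ is $c^2/s^2$ times the $n$th term of that series.
Thus the $p_n$ contain neither $D$ nor the higher powers of $(c^2/s^2)\Delta\rho$,
which makes Eq.~(\ref{master}) the appropriate series to truncate.

A resummation of the leading terms alone is known to miss subleading ones already at two
loops~\cite{Weiglein}. We avoid this by matching the $p_n$ to all entries of Table~\ref{orders}.
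Calculations in the $\overline{\rm MS}$ scheme~\cite{DGG,Martin} absorb similar terms into running
couplings. What is added here is their evaluation for the on-shell result through
order $\alpha^2\alpha_s$.

Let $\Delta r_n$ be the term of order $\alpha^n$, with $D$ counted as ${\cal O}(\alpha)$.
The first three orders of Eq.~(\ref{master}) are
\begin{gather*}
\Delta r_1 + p_1 = D, \qquad \Delta r_2 + 2 p_1 \Delta r_1 + p_2 = D^2, \\
\Delta r_3 + p_1 (2 \Delta r_2 + \Delta r_1^2) + 3 p_2 \Delta r_1 + p_3 = D^3,
\end{gather*}
and have the solution
\begin{gather}
\Delta r_1 = D - p_1, \qquad \Delta r_2 = D^2 - 2 D p_1 + 2 p_1^2 - p_2, \qquad
\Delta r_3 = R(p_1,p_2) - p_3, \label{match} \\
R(p_1,p_2) \equiv D^3 - 3 D^2 p_1 + 6 D p_1^2 - 5 p_1^3 + (5 p_1 - 3 D)\, p_2 . \label{R}
\end{gather}
In particular, the entire $D$ dependence of the three-loop EW correction is fixed by lower orders.

We write $p_n^{(k)}$ for the part of $p_n$ of order $\alpha_s^k$, and set $D = 0.0590$.
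{\em In the rest of this subsection, values of $\Delta r$, $p_n$ and $R$ are in units of $10^{-4}$.}
Two rows of Table~\ref{orders} mix different powers of $\alpha$.
We separate them using the rounded values $1.2$ for $\alpha_t\alpha_s^3$ and $-0.15$ for
$\alpha_t^3$~\cite{ACFW,Faisst}, and $0.25$ for $N_f^3\alpha^3$~\cite{Chen}.
This leaves $-4.50$ for the whole of order $\alpha^2\alpha_s$.
The coefficients in Table~2 of Ref.~\cite{Pati} split the second row as $35.4 + 6.8$.
Then Eq.~(\ref{match}) gives
\begin{align}
p_1 &= 293.2 - 35.4 - 6.8 - 1.2 = 249.8, \label{p1} \\
p_2^{(0)} &= 34.81 - 34.60 + 17.19 - 29.0 = -11.60, \\
p_2^{(1)} &= \big(4 p_1^{(0)} - 2D\big)\, p_1^{(1)} + 4.50 = 4.53, \label{p21}
\end{align}
so that $p_2 = -7.07$.

Two parts of $p_3$ are known. The $\alpha_t^3$ term is irreducible and contributes $+0.15$.
The $N_f^3\alpha^3$ term already contains a part of $R$, which must not be counted twice.
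Equation~(\ref{match}) holds separately for each power of $N_f$, so this part is $R(p_1^f,p_2^f)$,
where $p_n^f$ denotes the term with $n$ fermion loops and no gluons.

To find $p_1^f$ we note that the $(t,b)$ doublet contributes $1.2083$~\cite{Pati} times the leading term,
$3\alpha c^2 m_t^2/(16\pi s^4 M_W^2) = 316.25$.
Each of the nine massless doublets (counting color) contributes
$\alpha\,(c^2/s^2 - 1)\ln c^2/(12\pi s^2) = -5.445$. Hence
\begin{equation}
p_1^f = 382.1 - 49.0 = 333.1, \qquad R(p_1^f,p_2^f) = 0.66 - 0.010\, p_2^f .
\end{equation}
The coefficient of $p_2^f$ is accidentally small.
Even a $p_2^f$ as large as all of $p_2^{(0)}$ would change $R$ by only $0.12$,
so we drop this term and count $0.12$ as an error.
The known part of $p_3$ is then $0.66 - 0.25 + 0.15 = 0.56$.

With these coefficients Eq.~(\ref{master}) becomes
\begin{equation}
x + 0.02498\, x^2 - 0.000707\, x^3 + 0.000056\, x^4 = 1.0626993 .
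\end{equation}
At $x = 1.03658$ the left side equals $1.0626982$ and has slope $1.05$, so the root is $x = 1.036581$.
Subtracting the sum in Table~\ref{orders}, we find that the terms beyond the known orders add up to
\begin{equation}
\Delta r_{\rm res} = 365.81 - 364.80 = 1.01 .
\label{delta}
\end{equation}

This can be checked order by order from Eqs.~(\ref{match}) and~(\ref{R}).
The orders $\alpha^2\alpha_s^k$ with $k \geq 2$ give $0.38$,
almost all of it from $2 (p_1 - p_1^{(0)})^2$.
At order $\alpha^3$ one has $R(p_1^{(0)},p_2^{(0)}) = 1.13$, of which $1.13 - 0.66 = 0.47$ is new.
The QCD corrections to this term give $R(p_1,p_2) - R(p_1^{(0)},p_2^{(0)}) = 0.12$.
Only $0.04$ remains for four and more EW loops.

The result is insensitive to the auxiliary numbers used above.
Moving an amount $\epsilon$ between adjacent orders in $\alpha$, when separating the mixed rows,
changes it by $0.04\,\epsilon$.
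Varying $D$ between $0.0587$ and $0.0593$ at fixed table entries changes it by less than $0.05$.

To convert to $M_W$ one has to allow for the dependence of $\Delta r$ on $M_W$.
The formula of Ref.~\cite{ACFW} does so. It has $\partial M_W/\partial D = -18.1$~GeV,
while at the order used there $\partial\Delta r/\partial D = 1 + 2 (D - p_1^{(0)}) = 1.059$.
An additive change of $\Delta r$ therefore shifts $M_W$ by $-1.71$~MeV per unit of
$10^{-4}$.\footnote{Ref.~\cite{DFGU} has 1.73 and 1.70~MeV per unit for the second and third rows of
Table~\ref{orders}. Its shift of 3.14~MeV for the last row neglects the $M_W$ dependence of $\Delta r$,
and becomes 3.44~MeV here.}
We include the last two rows of Table~\ref{orders}, Eq.~(\ref{delta}), and the light quark term of order
$\alpha\alpha_s^2$ from Ref.~\cite{Pati}. In this order, they correct the formula of Ref.~\cite{ACFW} by
\begin{equation}
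\delta M_W^{\rm ho} = (4.96 - 1.73 - 0.23) \mbox{ MeV} = 3.0 \mbox{ MeV}.
\label{ho}
\end{equation}
The resummed terms thus cancel half of the new three-loop correction of Ref.~\cite{DFGU}.

The remaining theory error resides in the uncomputed $p_n^{(k)}$.
Geometric extrapolation of Eqs.~(\ref{p1})--(\ref{p21}) suggests the magnitudes
\begin{align*}
p_2^{(2)} &\sim 4.53 \times 6.8/35.4 = 0.87, & p_3^{(0)} &\sim 11.6^2/293.2 = 0.46, \\
p_3^{(1)} &\sim 0.46 \times 4.53/11.6 = 0.18, & p_1^{(4)} &\sim 1.2^2/6.8 = 0.21 .
\end{align*}
Their quadratic sum, including the $0.12$ from above, is $1.03$.
Since $|\partial x/\partial p_n| \lesssim 1.1$ for $n \leq 3$, this corresponds to about 2~MeV.
Alternatively, one may remove from the 4~MeV of Ref.~\cite{ACFW} the 3~MeV attributed there to
order $\alpha^2\alpha_s$. In quadrature this leaves 2.6~MeV, and we adopt this larger value.
Neither number is a bound. Indeed, geometric extrapolation would have underestimated $p_2^{(1)}$ by
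a factor of three. We therefore also give the result with the full 4~MeV retained.

\section{SM Interpretation: $M_H$}

Nearly all of the information on $M_H$ is carried by the two observables in Eq.~(\ref{data}).
We expand their published parametrizations, Ref.~\cite{ACFW} for $M_W$ and Ref.~\cite{DFGRU} for
$\sin^2\theta_{\rm eff}$, around the central inputs of Ref.~\cite{Gfitter}.
These are Eq.~(\ref{data2}), $m_t = 172.52$~GeV and $\Delta\alpha^{(5)}_{\rm had} = 0.02758$.
With $L \equiv \ln (M_H/125.13\mbox{ GeV})$,
\begin{align}
M_W/\mbox{MeV} &= 80355.9 - 57.7 L - 8.4 L^2
 + 5.98\, \delta_t + 1.26\, \delta_Z - 1.81\, \delta_\alpha - 0.67\, \delta_s, \label{MW} \\
10^5 \sin^2\theta_{\rm eff} &= 23150.5 + 46.1 L + 5.4 L^2
 - 2.96\, \delta_t - 0.72\, \delta_Z + 3.49\, \delta_\alpha + 0.33\, \delta_s. \label{s2}
\end{align}
Here $\delta_t$, $\delta_Z$, $\delta_\alpha$ and $\delta_s$ are the shifts of $m_t$, $M_Z$,
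$\Delta\alpha$ and $\alpha_s$, in units of GeV, MeV, $10^{-4}$ and $10^{-3}$, respectively.

The correction~(\ref{ho}) is to be added to Eq.~(\ref{MW}).
The order $\alpha^2\alpha_s$ is incomplete for $\sin^2\theta_{\rm eff}$, so we leave Eq.~(\ref{s2})
unchanged and keep its full theory error of $4.3 \times 10^{-5}$~\cite{DFGRU}.
If all of Eq.~(\ref{ho}) acted like a shift in $\Delta\rho$, its counterpart in $\sin^2\theta_{\rm eff}$
would be $-1.7 \times 10^{-5}$, well within this error.

The two predictions have almost the same relative curvature in $L$.
For $|L| \leq 0.35$ both are linear in
\begin{equation}
u \equiv L + 0.14\, L^2,
\end{equation}
with slopes $a = (-57.7,\ 46.1)$, to better than 0.1~MeV and $0.2 \times 10^{-5}$.
Let $y$ be the vector of measured minus predicted values at $u = 0$.
Each independent source of error shifts the predictions relative to the data by a vector $v_i$,
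listed in Table~\ref{errors}.
Minimizing over the corresponding Gaussian nuisance parameters gives
$\chi^2 = (y - a u)^T V^{-1} (y - a u)$ with $V = \sum_i v_i v_i^T$.
Its minimum and the $\Delta\chi^2 = 1$ error are
\begin{equation}
\hat u = w^T y, \qquad w = \sigma_u^2\, V^{-1} a, \qquad \sigma_u^{-2} = a^T V^{-1} a .
\label{gls}
\end{equation}
The error in GeV scales with the central value, so that $\sigma_u$, which is essentially the relative
error of $M_H$, is the fair measure of precision.

\begin{table}
\begin{tabular}{lrrr}
\hline
source & $M_W$ [MeV] & $\sin^2\theta_{\rm eff}$ [$10^{-5}$] & $|w^T v_i|$ \\
\hline
$M_W$ measurement & $7.7$ & $0$ & $0.107$ \\
$\sin^2\theta_{\rm eff}$ measurement & $0$ & $12.7$ & $0.054$ \\
$M_Z$ & $2.52$ & $-1.44$ & $0.041$ \\
higher orders in $\sin^2\theta_{\rm eff}$ & $0$ & $4.3$ & $0.018$ \\
higher orders in $M_W$ & $2.6$ & $0$ & $0.036$ \\
$m_t$ & $2.15$ & $-1.07$ & $0.035$ \\
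$\Delta\alpha$ (lattice) & $-0.62$ & $1.19$ & $0.014$ \\
$\alpha_s$ and $\Delta\alpha$ (pQCD) & $-1.24$ & $1.52$ & $0.024$ \\
\hline
\end{tabular}
\caption{The error vectors $v_i$ and their contributions to $\sigma_u$.
The perturbative error in Eq.~(\ref{dalpha}) is conservatively taken as fully correlated with $\alpha_s$.
For the inputs of Ref.~\cite{Gfitter} the last four vectors are replaced by $(4.0,\,0)$, $(3.59,\,-1.78)$,
$(-1.81,\,3.49)$ and $(-0.60,\,0.30)$.}
\label{errors}
\end{table}

We first test this reduced fit on the inputs of Ref.~\cite{Gfitter}, without Eq.~(\ref{ho}).
It returns $M_H = 113.7^{+19.4}_{-17.3}$~GeV (first row of Table~\ref{fits}),
where the full global fit has $112^{+19}_{-17}$~GeV.
The errors agree, and the central values differ by $0.1~\sigma$.
At the measured $M_H$ the same equations give the indirect values
$m_t = 173.6 \pm 1.5$~GeV and $\sin^2\theta_{\rm eff} = 0.231494(58)$,
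and the prediction $M_W = 80.3559(62)$~GeV.
The full fit has $173.6 \pm 1.5$~GeV, $0.231494(56)$ and $80.3558(61)$~GeV.
The omitted observables are therefore unimportant at the present precision.

\begin{table}
\begin{tabular}{lccccc}
\hline
 & $y$ & $(V_{11},V_{22},V_{12})$ & $\hat u$ & $\sigma_u$ & $M_H$ [GeV] \\
\hline
inputs of Ref.~\cite{Gfitter} & $(6.6,-0.9)$ & $(98.2,197.3,-16.5)$ & $-0.094$ & $0.157$
 & $113.7^{+19.4}_{-17.3}$ \\
$+$ higher orders & $(3.6,-0.9)$ & $(88.9,197.3,-16.5)$ & $-0.054$ & $0.151$
 & $118.5^{+19.2}_{-17.2}$ \\
$+$ Eq.~(\ref{dalpha}) & $(8.0,-9.3)$ & $(87.2,188.7,-12.6)$ & $-0.151$ & $0.148$
 & $107.2^{+17.5}_{-15.7}$ \\
$+$ Eq.~(\ref{mt}) (final) & $(6.2,-8.4)$ & $(78.9,186.7,-8.6)$ & $-0.122$ & $0.140$
 & $110.5^{+16.9}_{-15.3}$ \\
\hline
4~MeV theory error & $(6.2,-8.4)$ & $(88.2,186.7,-8.6)$ & $-0.124$ & $0.147$
 & $110.3^{+17.7}_{-15.9}$ \\
dispersive $\Delta\alpha$ & $(1.9,0.0)$ & $(80.7,195.3,-12.4)$ & $-0.027$ & $0.144$
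 & $121.8^{+18.6}_{-16.7}$ \\
without Eq.~(\ref{delta}) & $(4.5,-8.4)$ & $(78.9,186.7,-8.6)$ & $-0.098$ & $0.140$
 & $113.3^{+17.2}_{-15.5}$ \\
\hline
\end{tabular}
\caption{Results of Eq.~(\ref{gls}). The changes in the upper part are cumulative.
Each row of the lower part modifies the final fit in one respect.}
\label{fits}
\end{table}

Our inputs correspond to $\delta_t = 0.29$ and $\delta_\alpha = 2.41$.
Including Eq.~(\ref{ho}), the SM predictions at the measured Higgs boson mass are
\begin{equation}
M_W = 80.3563 \pm 0.0044 \mbox{ GeV}, \qquad \sin^2\theta_{\rm eff} = 0.23158 \pm 0.00005,
\label{pred}
\end{equation}
where the errors are the quadratic sums of the last six rows of Table~\ref{errors}.
The measured $M_W$ is higher by $0.7~\sigma$.
With $y$ and $V$ from the fourth row of Table~\ref{fits} we obtain
$w = (-0.01395,\ 0.00423)$ and $\hat u = -0.122 \pm 0.140$,
with $\chi^2_{\rm min} = 0.05$ for one degree of freedom.
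Inverting with $L = (\sqrt{1 + 0.56\, u} - 1)/0.28$ gives our main result,
\begin{equation}
M_H = 111^{+17}_{-15} \mbox{ GeV},
\label{MH}
\end{equation}
which is $0.9~\sigma$ below the direct measurement.

The decrease of $\sigma_u$ from 0.157 to 0.140 is modest, but the room for improvement is limited.
The two measurement errors in Eq.~(\ref{data}) alone give $\sigma_u = 0.120$.
The variance in excess of this floor falls from $0.0101$ to $0.0053$.

The gain does not depend on any single one of our choices.
As Table~\ref{fits} shows, one finds $\sigma_u = 0.148$ with the kinematic top quark mass,
$0.147$ with the old theory error, and $0.144$ with the dispersive $\Delta\alpha$.
Nor does it require the two theory errors to be independent.
At fixed $w$, an arbitrary correlation between them adds at most $2 \times 0.036 \times 0.018$
to the variance, so that $\sigma_u$ stays at or below $0.145$.

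The central value is more sensitive to the inputs.
It moves by $\delta\hat u = +0.096$ per GeV in $m_t$, and by $-0.040$ per $10^{-4}$ in $\Delta\alpha$.
In particular, the dispersive $\Delta\alpha$ raises $M_H$ by 11~GeV.
As in Ref.~\cite{Gfitter}, the disagreement between the lattice and $e^+e^-$ evaluations
is not part of the quoted error.

\section{New Physics Interpretations}

Heavy multiplets with split masses break weak isospin.
They change the ratio of neutral to charged current strengths by a factor $\rho_0$~\cite{Veltman},
where $\rho_0 - 1 = \alpha T$ in the notation of Ref.~\cite{Peskin}.
If this is their only effect ($S = U = 0$), then to leading order
\begin{equation}
\frac{\delta M_W}{M_W} = \frac{c^2\, (\rho_0 - 1)}{2\, (c^2 - s^2)}\ , \qquad
\delta\sin^2\theta_{\rm eff} = - \frac{s^2 c^2\, (\rho_0 - 1)}{c^2 - s^2}\ .
\end{equation}
Evaluated with the effective angle, $s^2 = 0.2315$, the slopes are $(5.75,\ -3.31)$ per $10^{-4}$ in
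$\rho_0$. We fix $M_H$ at its measured value and use these slopes in place of $a$ in Eq.~(\ref{gls}),
which gives
\begin{equation}
\rho_0 = 1.00012 \pm 0.00015 .
\end{equation}
The inputs of Ref.~\cite{Gfitter} would give an error of $0.00017$.

Extra doublets with color multiplicities $C_i$ and mass differences $\Delta m_i$ contribute at least
$G_F \sum_i C_i (\Delta m_i)^2/(8\sqrt{2}\pi^2)$ to $\rho_0 - 1$, provided that mixing can be neglected.
The one-sided 95\% CL limit, $\rho_0 - 1 < 3.7 \times 10^{-4}$, then implies
\begin{equation}
\sum_i \frac{C_i}{3}\, (\Delta m_i)^2 < (34 \mbox{ GeV})^2 .
\end{equation}

\section{Conclusions}

Once the order $\alpha^2\alpha_s$ is included in muon decay, the higher-order terms generated by
$\Delta\alpha$ and by the top quark can no longer be ignored.
They are fixed by results already available, and they lower $M_W$ by 1.7~MeV.
With the new QCD input and the reassessed theory error, the uncertainty in the SM prediction of $M_W$
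falls from 6.1 to 4.4~MeV, and the EW data give $M_H = 111^{+17}_{-15}$~GeV.
The SM passes this tighter test.
The error in $M_H$ is now dominated by the measurement of $M_W$,
while the main open issue for its central value is the hadronic vacuum polarization.

\end{document}
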